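\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem*{maintheorem}{Theorem \ref{thm:main}}
\theoremstyle{remark}
\newtheorem*{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Nbd}{\operatorname{Nbd}}
\newcommand{\bsc}{\mathrm{bsc}}
\newcommand{\smc}{\mathrm{smc}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}

\title[Branched shadows, rational functions and stable maps]
{Branched shadows, rational functions and stable maps of 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

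\begin{abstract}
Ishikawa and Koda proved that the stable map complexity of a link in a compact orientable 3-manifold with toral boundary equals its branched shadow complexity. We give a simpler proof. The main difficulty is to extend a stable map over the circle bundles lying above the regions of a shadow. We do this by approximating the boundary values by a rational function and adding a small multiple of $e^{i\theta}$, where $\theta$ is the angle along the fiber. The construction is the same for all regions and all gleams.
\end{abstract}

\maketitle

\begin{small}
\textbf{2020 Mathematics Subject Classification}: 57R45; 57K30, 58K15

\textbf{Keywords}: stable map; branched shadow; complexity; rational approximation
\end{small}

\section*{Introduction}

A generic map of a closed orientable 3-manifold into the plane is stable, and by a theorem of Levine \cite{Lev65} its cusps can be removed. The fold points that remain carry information about the manifold. Burlet--de Rham \cite{BR74} found that indefinite folds can be avoided only on $S^3$ and on connected sums of copies of $S^2\times S^1$. Saeki \cite{Sae96} characterized graph manifolds as those having a cusp-free stable map for which no component of a fiber contains two singular points. The components with two singular points come in two types, $\II^2$ and $\II^3$. Costantino--Thurston \cite{CT08} and Gromov \cite{Gro09} bounded their number from below by a multiple of the Gromov norm.

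A second way to present a 3-manifold is by one of Turaev's \emph{shadows} \cite{Tur94}, that is, by a 2-dimensional spine of a 4-manifold that it bounds. A shadow is \emph{branched} if its regions are oriented in a compatible way. Costantino--Thurston \cite{CT08} connected the two presentations: the Stein factorization of a cusp-free stable map becomes a shadow once each point of type $\II^3$ is replaced by two vertices.

For a link $L$ in a 3-manifold $M$, Ishikawa--Koda \cite{IK17} defined the \emph{branched shadow complexity} $\bsc(M,L)$ as the least number of vertices of a branched shadow of $(M,L)$. They defined the \emph{stable map complexity} $\smc(M,L)$ as the least value of $|\II^2(f)|+2\,|\II^3(f)|$ over the cusp-free stable maps $f$ that have a definite fold along $L$. Our purpose is to give a simpler proof of their main result \cite[Theorem~2.2]{IK17}.

\begin{maintheorem}
The equality $\bsc(M,L)=\smc(M,L)$ holds for every compact orientable $3$-manifold $M$ whose boundary is a union of tori and every link $L\subset M$. Both $\partial M$ and $L$ may be empty.
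\end{maintheorem}

To our knowledge, the proof in \cite{IK17} is the only one in the literature. Furutani--Koda \cite{FK21} apply the theorem to hyperbolic links. Ichihara--Kato \cite{IcK24} and Kato \cite{Kat26} construct stable maps directly from diagrams of links in $S^3$, but these constructions do not start from an arbitrary shadow.

The hard inequality is $\smc\leqslant\bsc$. Local models give a map above the singular set of a branched shadow, and it has to be extended above the regions without new fibers of type $\II^2$ or $\II^3$. In \cite{IK17}, a disk region is subdivided, by induction on the double points of the image of its boundary, until each piece has at most one. The pieces with one double point are filled using a cable space and a map of $T^2\times[0,1]$ due to Saeki. Other regions are cut, capped off and reglued, and the gleams are readjusted. The result is a map into $S^2$, which a further lemma converts into a map into $\R^2$.

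We replace all of this by two observations. First, an immersed circle is close to the restriction of a rational function. This gives a map $\psi$ of the region into $\C$ whose only singularities are simple branch points and round folds (Lemma~\ref{lem:surface}). Second, if $\pi$ is the bundle projection, then the single perturbation
\[
\psi\circ\pi+\varepsilon e^{i\theta}
\]
turns both kinds of singularities into embedded fold circles (Lemma~\ref{lem:bundle}). There is no induction on double points, and the gleams play no part.

The two-step plan, the use of local models above the singular set, and the removal of boundary-vertices are taken from \cite{IK17}. The inequality $\bsc\leqslant\smc$ rests on the idea of \cite{CT08} recalled above, and we verify it by exhibiting one curve on a four-holed sphere. Viewing a vertex as an elementary move of pants decompositions \cite{HT80} is also familiar from \cite{CT08}. The fold circles produced by our perturbation already occur, described differently, in \cite{Sae96} and \cite[Example~1, Lemma~2.1]{IK17}. Extending closed curves by branched maps is a classical subject, see \cite{MV70,Eze80}; we prove the little that we need. Beyond standard differential topology, the argument relies on Turaev's reconstruction and on the classification of singular fibers, both of which are used in \cite{IK17} as well.

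Section~\ref{sec:prelim} states these two results and computes the two perturbations. Section~\ref{sec:main} contains the extension lemmas and the proof of the theorem.

All manifolds and maps are smooth, except that polyhedra and regular neighborhoods are understood in the PL sense. We identify $\R^2$ with $\C$. The pair $(M,L)$ is always as in Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Branched shadows and their blocks}

Let $Y$ be the tripod, $\Theta$ the theta graph and $K_4$ the complete graph on four vertices. A compact polyhedron $P$ is \emph{almost-special} if the link of each point is a circle, an arc, $\Theta$, $K_4$ or $Y$. The points with link $K_4$ are the \emph{true vertices}, and those with link $Y$ are the \emph{boundary-vertices}. We write $c(P)$ for the total number of vertices of both kinds. The points with link $\Theta$ form the \emph{edges}, which are open arcs or circles. The edges and vertices make up the \emph{singular set} $S(P)$, and the components of $P\setminus S(P)$ are the \emph{regions}. The \emph{boundary} $\partial P$ consists of the points whose link is an arc or $Y$. Each of its components is given one of the colors $i,e,f$, so that $\partial P=\partial_iP\sqcup\partial_eP\sqcup\partial_fP$.

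A \emph{branching} is a choice of orientations of the regions such that the three sheets at an edge never all induce the same orientation on it.

\begin{definition}
Let $P$ be properly embedded in a compact oriented 4-manifold $W$ that collapses onto it. Suppose that $P$ is locally flat, that is, locally contained in a 3-dimensional submanifold. Then $P$ is a \emph{shadow} of the pair $(\partial W\setminus\Int\Nbd(\partial_eP;\partial W),\,\partial_iP)$. The number $\bsc(M,L)$ is the minimum of $c(P)$ over the shadows $P$ of $(M,L)$ that carry a branching.
\end{definition}

For $\Gamma=\Theta$ or $K_4$, embed $\Gamma$ in $S^2\subset S^3$ and let $B_\Gamma$ be its exterior in $S^3$. The boundary of $B_\Gamma$ consists of a pair of pants for each vertex of $\Gamma$ and an annulus, fibered by meridians, for each edge of $\Gamma$. The \emph{edge block} $B_\Theta$ is the product of an interval and a pair of pants.

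The \emph{vertex block} $B_{K_4}$ is also a product. Let $\Sigma$ be a four-holed sphere. Call simple closed curves $\alpha,\beta\subset\Sigma$ \emph{adjacent} if they cross in exactly two points and each component of $\Sigma\setminus(\alpha\cup\beta)$ contains one hole. Sweeping $S^3$ by spheres from one edge of $K_4$ to the opposite edge, we see that $B_{K_4}$ is $[0,1]\times\Sigma$ with the six annuli
\[
[0,1]\times\partial\Sigma,\qquad\{0\}\times\Nbd(\alpha),\qquad\{1\}\times\Nbd(\beta),
\]
where $\alpha$ and $\beta$ are adjacent.

Suppose that $P$ has no boundary-vertices. Put $P_0=\Nbd(S(P);P)$, and let $R$ be the compact surface $\overline{P\setminus P_0}$. Cut $P_0$ along tripods into a cone on $K_4$ for each vertex and a copy of $[0,1]\times Y$ for each edge. Take an oriented block for each piece. Glue the blocks along their pairs of pants by orientation-reversing diffeomorphisms, matching the boundary circles as the legs of the tripods are matched in $P_0$. We call the result $N(P)$. Its boundary is a circle bundle over $P_0\cap R$.

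The manifold $N(P)$ and this bundle do not depend on the choices. Indeed, the planar embedding of $\Gamma$ is unique, and the reflection in $S^2$ reverses the orientation of $B_\Gamma$ while preserving each annulus and each pair of pants. Moreover, a diffeomorphism of a pair of pants is determined up to isotopy by its effect on the orientation and on the set of boundary circles.

\begin{proposition}[Turaev's reconstruction]\label{prop:turaev}
An almost-special polyhedron $P$ with colored boundary and no boundary-vertices is a shadow of $(M,L)$ if and only if $M=N(P)\cup E\cup T$, where
\begin{enumerate}
\item $E$ is a circle bundle over $R$, glued to $N(P)$ by a bundle isomorphism over $P_0\cap R$, and its part over $\partial_eP$ is $\partial M$;
\item $T$ consists of solid tori attached to $E$ over $\partial_iP\cup\partial_fP$ with the fibers as meridians, and the cores of those over $\partial_iP$ form $L$.
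\end{enumerate}
\end{proposition}

See \cite[Chapter~IX]{Tur94} and \cite[Section~3]{CT08}. We recall how this form of the statement arises. The pieces of $P$ cut its regular neighborhood $W$ into a disk bundle over $R$ and one 4-ball for each piece of $P_0$. By local flatness, such a ball and its piece form the cone on $(S^3,\Gamma)$, and the ball meets $\partial W$ in $B_\Gamma$. The disk bundle meets $\partial W$ in $E$ and in solid tori around $\partial P$. Conversely, given the decomposition, take the cone on $(S^3,\Gamma)$ for each block and the disk bundle associated with $E$. The gluings of pairs of pants extend over the 3-balls around the vertices of $\Gamma$, and the gluings of tori extend over solid tori. The union is the required $W$.

\subsection{Stable maps and their local models}

For $f:M\to\R^2$, let $S(f)$ be the set of singular points. By a \emph{fiber} of $f$ we always mean a connected component of the preimage of a point.

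\begin{definition}
A \emph{cusp-free S-map} of $(M,L)$ is a map $f:M\to\R^2$ with the following properties.
\begin{enumerate}
\item Every singular point is a \emph{definite} or an \emph{indefinite fold}, with local form $(u,x^2+y^2)$ or $(u,x^2-y^2)$ respectively, and $L$ consists of definite folds.
\item The immersion $f|_{S(f)}$ has only normal crossings.
\item At each point of $\partial M$, the map has the local form $(u,x,y)\mapsto(u,x)$ on $\{x\geqslant0\}$. Thus $\partial M$ is a union of regular fibers.\footnote{In the arXiv version of \cite{IK17} the boundary is written $\{y=0\}$. This is a misprint, since it would immerse a torus in the plane.}
\end{enumerate}
\end{definition}

For closed $M$, these are exactly the cusp-free stable maps with a definite fold along $L$ \cite{Lev85}. When $\partial M\neq\emptyset$, the definition in \cite{IK17} asks for stability on $\Int M$, which implies the local forms in (1) and condition (2). The maps that we construct also satisfy $f(\partial M)\cap f(S(f))=\emptyset$, and such maps are stable on $\Int M$ \cite{dPV01}. So the theorem holds with either wording.

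\begin{proposition}[\cite{KLP84,Lev85}; see also {\cite[Chapter~3]{Sae04}}]\label{prop:fibers}
Along a singular fiber, a cusp-free S-map is equivalent, by diffeomorphisms of source and target, to the germ of $(t,p)\mapsto(t,h_t(p))$ along its fiber over the origin, where $h_t$ is one of the following functions on $\C$ or on the unit sphere $S^2$:
\[
\begin{array}{lll}
\I^0: & h_t(w)=|w|^2 & \text{(a point)},\\
\I^1: & h_t(w)=|w^2-1|-1 & \text{(a figure eight)},\\
\II^2: & h_t(w)=|w^3-3w+t|-2 & \text{(a chain of three loops)},\\
\II^3: & h_t(x,y,z)=xy+tz & \text{(two circles meeting twice)}.
\end{array}
\]
\end{proposition}

Let $\II^2(f)$ and $\II^3(f)$ be the sets of fibers of the last two types. The number $\smc(M,L)$ is the minimum of $c(f)=|\II^2(f)|+2\,|\II^3(f)|$ over the cusp-free S-maps of $(M,L)$. The \emph{Stein factorization} $W_f$ is the space of fibers of $f$, and $q_f:M\to W_f$ is the quotient map.

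By a \emph{model} we mean the restriction of one of these maps to the preimage of a small rectangle $|t|\leqslant\delta$, $|h|\leqslant2\delta$. The $\I^1$ model is an edge block, with Stein factorization $[-\delta,\delta]\times Y$. In the $\II^2$ and $\II^3$ models, $h_t$ has two saddles, at heights $\pm t$, and the source is $[-\delta,\delta]\times\Sigma$. Let $\alpha$ and $\beta$ be the non-peripheral components of $h_{-\delta}^{-1}(0)$ and $h_\delta^{-1}(0)$, respectively.

In the $\II^2$ model, $\Sigma$ is a disk with holes around $-\sqrt3$, $0$ and $\sqrt3$. The curve $\alpha$ encircles the first two holes and $\beta$ the last two, so they are adjacent. Hence this model is a vertex block, and its Stein factorization is the cone on $K_4$.

In the $\II^3$ model, the holes surround the points $(\pm1,\pm1,0)/\sqrt2$. Call a hole \emph{upper} or \emph{lower} according to the sign of $xy$. Each of $\alpha=\{xy=\delta z\}$ and $\beta=\{xy=-\delta z\}$ separates the upper holes from the lower ones. The great circle
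\[
\gamma=\{x=0\}
\]
crosses each of them only at $(0,\pm1,0)$, and it has one upper and one lower hole on each side. Hence \emph{$\gamma$ is adjacent to both $\alpha$ and $\beta$}.

We close this section with the two maps on which our construction is based.

\begin{example}\label{ex:folds}
Consider a map $(t,p)\mapsto e^{it}G(p)$, where $p$ lies in a surface and $G\neq0$. In polar coordinates it is $(t+\arg G(p),|G(p)|)$, so it is locally equivalent to $\mathrm{id}\times|G|$. Its singular points therefore come from the critical points of $|G|$, and nondegenerate critical points give folds. Let $\varepsilon>0$.
\begin{enumerate}
\item The map $F(z,\theta)=z^2+\varepsilon e^{i\theta}$ on $\C\times S^1$ is regular where $z\neq0$. In the local coordinate $w=ze^{-i\theta/2}$ we have $F=e^{i\theta}(w^2+\varepsilon)$, and $|w^2+\varepsilon|=\varepsilon+\operatorname{Re}w^2+O(|w|^4)$. So $S(F)=\{0\}\times S^1$ consists of indefinite folds.
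\item Let $F(s,t,\theta)=(c-s^2)e^{it}+\varepsilon e^{i\theta}$, where $t,\theta\in S^1$ and $c-s^2>\varepsilon$. With $\tau=\theta-t$ we have $F=e^{it}G(s,\tau)$ and
\[
|G|^2=(c-s^2)^2+2\varepsilon(c-s^2)\cos\tau+\varepsilon^2.
\]
The critical points are $(0,0)$ and $(0,\pi)$, with Hessians $\operatorname{diag}(-4(c\pm\varepsilon),\mp2\varepsilon c)$. So $S(F)$ consists of one definite and one indefinite fold circle.
\end{enumerate}
In both cases $F$ \emph{embeds} $S(F)$. The image is the round circle of radius $\varepsilon$ in (1), and the two concentric circles of radii $c\pm\varepsilon$ in (2).
\end{example}

\section{Equality of the two complexities}\label{sec:main}

\begin{lemma}\label{lem:surface}
Let $R$ be a compact oriented surface, and let $\varphi$ be an orientation-preserving immersion of a neighborhood of $\partial R$ into $\C$. Then there is a map $\psi:R\to\C$, equal to $\varphi$ near $\partial R$, that is a local diffeomorphism outside finitely many disjoint points and circles. In suitable coordinates on $R$, it has the form $z\mapsto z^2+\mathrm{const}$ near each point and the form $(s,t)\mapsto(c-s^2)e^{it}$, with $c>0$, near each circle $\{s=0\}$.
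\end{lemma}

\begin{proof}
We may assume that $R$ is connected. If it is closed, begin by embedding a small disk of $R$ in $\C$. The rest of $R$ is obtained by attaching bands and a single disk. An orientation-preserving immersion extends over a band: send the core to an immersed arc and thicken it. So we may assume that $R=\{|z|\leqslant2\}$ and that $\varphi$ is defined for $|z|\geqslant1/2$.

The Fourier series of $\varphi|_{S^1}$ converges in $C^1$, and its partial sums have the form $A(z)/z^n$ with $A$ a polynomial. Hence $\varphi|_{S^1}$ is approximated in $C^1$ by rational functions
\[
Q(z)=\frac{A(z)}{z^n-a}+bz
\]
with $a\neq0$ and $b$ small. The poles of $Q$ in the unit disk are simple. By Sard's theorem we can choose $b$ so that the zeros of $Q'$ are simple too. Then $Q$ has the form $z^2+\mathrm{const}$ near each of them.

Fix a bump function $\chi$ supported near $1$ with $\chi(1)=1$. If the approximation is good enough, then
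\[
\varphi_1(z)=\varphi(z)+\chi(|z|)\,(Q-\varphi)(z/|z|)
\]
is still an orientation-preserving immersion. It equals $\varphi$ near $\partial R$ and $Q$ on $S^1$. In particular $Q'\neq0$ on $S^1$, so $Q$ too is an orientation-preserving immersion near $S^1$. It follows that $\varphi_1=Q\circ\kappa$ near $S^1$, where $\kappa$ is a germ of a diffeomorphism fixing $S^1$ pointwise and preserving its sides. By the uniqueness of collars, $\kappa$ extends to a diffeomorphism of the unit disk.

It remains to fold back the poles. Take $\rho$ so large that $\{|z|\leqslant1,\ |Q|\geqslant\rho\}$ is a union of disjoint disks missing $S^1$, on each of which $1/Q$ is a coordinate. Choose a function $\lambda$ on $[0,\infty)$ with $\lambda(r)=r$ for $r\leqslant\rho$ and $\lambda(r)=1/r$ for large $r$, whose only critical point is a nondegenerate maximum. Define $\sigma:\C\cup\{\infty\}\to\C$ by $\sigma(re^{it})=\lambda(r)e^{it}$. Near $\infty$ this is the local diffeomorphism $w\mapsto1/\bar w$. So $\sigma$ is singular only along one circle, where it has the form $(c-s^2)e^{it}$ by the Morse lemma. Now put $\psi=\varphi_1$ for $|z|\geqslant1$ and $\psi=\sigma\circ Q\circ\kappa$ for $|z|\leqslant1$.
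\end{proof}

\begin{lemma}\label{lem:bundle}
Let $R$ and $\varphi$ be as in Lemma~\ref{lem:surface}, and let $\pi:E\to R$ be an oriented circle bundle. Let $C$ be a finite family of immersed circles in $\C$ with only normal crossings. Then there is a map $F:E\to\C$ such that
\begin{enumerate}
\item $F=\varphi\circ\pi$ near $\partial E$;
\item all singular points of $F$ are folds, and no fiber contains two of them;
\item $F|_{S(F)}$ and $C$ together have only normal crossings.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\psi$ from Lemma~\ref{lem:surface}. Surround its singular points and circles by small disjoint closed disks and annuli $U_j\subset\Int R$. The bundle is trivial over $U_j$; let $\theta_j$ be an angular coordinate on its fibers. Let $\chi_j$ be a bump function supported in $\Int U_j$ and equal to $1$ near the singular point or circle. For small $\varepsilon>0$ and small $v_j\in\C$, put
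\begin{equation}\label{eq:F}
F=\psi\circ\pi+\sum_j(\chi_j\circ\pi)\,(\varepsilon e^{i\theta_j}+v_j).
\end{equation}
Property (1) is clear. Submersions are $C^1$-open on compact sets, so $F$ can be singular only over the interiors of the sets $\{\chi_j=1\}$. There $F$ is a translate of one of the maps in Example~\ref{ex:folds}. Thus $F$ has only folds, and it embeds the part of $S(F)$ over $U_j$ as one round circle or two concentric ones.

Near $\partial U_j$ we have $F=\psi\circ\pi$ with $\psi$ a local diffeomorphism. So each circle $\pi^{-1}(x)$ with $x\in\partial U_j$ is an entire regular fiber of $F$. A singular fiber therefore stays inside a single $\pi^{-1}(U_j)$, where $F$ is injective on $S(F)$. This proves (2).

Changing $v_j$ translates the round circles that come from $U_j$ and leaves the others fixed. Choose the $v_j$ one at a time. By Sard's theorem, we can make the new circles transverse to $C$ and to the earlier circles, and disjoint from their crossings. This proves (3).
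\end{proof}

\begin{theorem}\label{thm:main}
The equality $\bsc(M,L)=\smc(M,L)$ holds for every compact orientable $3$-manifold $M$ whose boundary is a union of tori and every link $L\subset M$. Both $\partial M$ and $L$ may be empty.
\end{theorem}

\begin{proof}
We begin with $\bsc(M,L)\leqslant\smc(M,L)$. Let $f$ be a cusp-free S-map of $(M,L)$. Away from the points of type $\II^3$, Proposition~\ref{prop:fibers} shows that $W_f$ is almost-special, with one true vertex for each fiber of type $\II^2$ and no boundary-vertices. Orient its regions by the map to the plane. At an edge there are sheets on both sides of the fold curve, so this is a branching. Give $q_f(L)$ the color $i$, $q_f(\partial M)$ the color $e$, and the rest of the boundary the color $f$. Outside the $\II^3$ models, $q_f$ decomposes $M$ into blocks, a circle bundle and solid tori, as in Proposition~\ref{prop:turaev}.

Cut each $\II^3$ model $[-\delta,\delta]\times\Sigma$ at $t=\pm\delta/2$. The two outer parts are vertex blocks, for the adjacent pairs $(\alpha,\gamma)$ and $(\gamma,\beta)$. The middle part consists of two edge blocks and the solid torus $[-\delta/2,\delta/2]\times\Nbd(\gamma)$, which is a circle bundle over a disk with fibers parallel to $\gamma$. Accordingly, replace the Stein factorization of the model by two vertex pieces, two edge pieces and a disk. By Proposition~\ref{prop:turaev}, the resulting polyhedron $P$ is a shadow of $(M,L)$, and $c(P)=c(f)$.

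Keep the orientations of the old sheets. The three sheets at each of the two new edges are the new disk, the sheet of an upper hole and the sheet of a lower hole. The last two induce opposite orientations on the edge, because $h$ increases away from the edge on one and decreases on the other. Hence any orientation of the new disks makes $P$ branched. This proves the first inequality.

\medskip
For the reverse inequality, let $P\subset W$ be a branched shadow of $(M,L)$. We shall construct a cusp-free S-map $f$ of $(M,L)$ with $|\II^2(f)|=c(P)$ and $\II^3(f)=\emptyset$.

We first remove the boundary-vertices, as in \cite{IK17}. A component $G$ of $\partial P$ containing one has color $f$, since $L$ is a link and $\partial M$ consists of tori. Thicken $G$ to a compact oriented surface $X\subset\partial W$. Add $X$ to $P$, push $\Int X$ into $\Int W$ together with $P$, and give $\partial X$ the color $f$. The new polyhedron has the same regular neighborhood, and near $G$ it lies in a product of $X$ and an interval. So it is again a shadow of $(M,L)$. It is branched, because the two sheets of $X$ induce opposite orientations on each edge of $G$. The boundary-vertices on $G$ have become true vertices, and $c(P)$ is unchanged.

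We may therefore write $M=N(P)\cup E\cup T$ as in Proposition~\ref{prop:turaev}. The branching orients $R$, so the bundle $\pi:E\to R$ is orientable.

\begin{claim}\label{claim}
There is a map $g:N(P)\to\C$ with only fold singularities and normal crossings such that $|\II^2(g)|=c(P)$ and $\II^3(g)=\emptyset$. Near $\partial N(P)$, it is a circle bundle projection onto a collar of $P_0\cap R$ in $P_0$, extending $\pi$, followed by an orientation-preserving immersion.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim}]
Take an $\I^1$ model for each edge and a $\II^2$ model for each vertex, and orient the sheets of their Stein factorizations by $dt\wedge dh$. These are isomorphic, as branched polyhedra, to the corresponding pieces of $P_0$. For an edge this is clear. At a vertex, a branching is an orientation of the edges of $K_4$ with no source or sink, and there is only one up to isomorphism. Indeed, we can name the vertices $a,b,c,d$ so that the out-degrees are $2,2,1,1$ and $a\to b$, $c\to d$; the other four arrows are then forced.

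At an edge of $P$, one sheet induces the orientation opposite to that induced by the other two. Call it the \emph{trunk}, and use it to orient the edge. In both models the trunk lies above the fold curve, and the edges run in the direction of increasing $t$. So the pieces of $P_0$ are glued trunk to trunk, an end $t=\delta$ to an end $t=-\delta$.

Near each of its four pairs of pants, the $\II^2$ model is a copy of an end of the $\I^1$ model, once we straighten the fold curve and rescale $h$. The symmetries $w\mapsto\pm w,\pm\bar w$ of the $\I^1$ model preserve $h$. They realize both permutations of the two lower boundary circles, each with either effect on the orientation. Hence all the gluings that define $N(P)$ can be made compatible with the model maps.

We obtain a map from $N(P)$ to the oriented surface formed by gluing the target rectangles. This surface consists of rectangles joined by bands, together with an annulus for each circle edge. As in Lemma~\ref{lem:surface}, it has an orientation-preserving immersion into $\C$. Choose one for which the fold curves have only normal crossings, and let $g$ be the composite map. Every fiber of $g$ is a fiber of one of the models, which gives the count. The boundary of $N(P)$ is a union of regular fibers, so the last assertion holds after we trim $N(P)$ slightly to round its corners.
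\end{proof}

On each component $S^1\times D^2$ of $T$, define $g(t,w)=v+(2-|w|^2)e^{it}$. Choose the constants $v$ generically, so that the fold curves of $g$ still have only normal crossings. The core of each solid torus is a definite fold circle. Near $\partial T$, the map $g$ is the projection along the meridians followed by an immersion. This immersion preserves orientation after we reverse $t$ if necessary.

Suppose that $\partial M=\emptyset$. Enlarge $R$ and $E$ by thin collars reaching into $N(P)\cup T$. Then $g=\varphi\circ\pi$ near $\partial E$, where $\varphi$ is an orientation-preserving immersion. Apply Lemma~\ref{lem:bundle} with $C=g(S(g))$, and let $f$ be the union of $g$ and $F$. It has only folds and normal crossings, and $L$ consists of definite folds. The tori $\partial E$ are unions of regular fibers, so every singular fiber of $f$ is a fiber of $g$ or of $F$. Therefore $|\II^2(f)|=c(P)$ and $\II^3(f)=\emptyset$.

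If $\partial M\neq\emptyset$, cap off the circles of $\partial_eP$ by disks and extend $E$ over the caps. Apply the same construction to the resulting closed manifold. By \eqref{eq:F}, each component of the capped surface has an open subset over which $f=\psi\circ\pi$ with $\psi$ a local diffeomorphism. Choose small disks in these subsets, one for each cap, that $\psi$ embeds disjointly and away from $f(S(f))$. An isotopy of the surface, fixed near its boundary, carries the caps to these disks, and it lifts to the bundle. So removing the open solid tori above the disks gives back $(M,L)$. The restriction of $f$ is a cusp-free S-map with the same singular fibers, and $f(\partial M)\cap f(S(f))=\emptyset$.

Thus $\smc(M,L)\leqslant c(P)$ for every branched shadow $P$ of $(M,L)$, and the theorem follows.
\end{proof}

\begin{remark}
The gleams of $P$ record the bundle $E$ and its gluing to $N(P)$. They never appear above because formula \eqref{eq:F} trivializes $E$ only over the disks and annuli $U_j$.
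\end{remark}

Applying the second half of the proof to a branched shadow with the fewest vertices, we also recover \cite[Corollary~2.4]{IK17}.

\begin{corollary}
The minimum defining $\smc(M,L)$ is attained by a map with no fiber of type $\II^3$.
\end{corollary}

\begin{thebibliography}{KLP84}

\bibitem[BR74]{BR74} O. Burlet and G. de Rham, \emph{Sur certaines applications g\'en\'eriques d'une vari\'et\'e close \`a 3 dimensions dans le plan}, Enseign. Math. (2) \textbf{20} (1974), 275--292.

\bibitem[CT08]{CT08} F. Costantino and D. Thurston, \emph{3-manifolds efficiently bound 4-manifolds}, J. Topol. \textbf{1} (2008), 703--745.

\bibitem[dPV01]{dPV01} A. du Plessis and H. Vosegaard, \emph{Characterisation of strong smooth stability}, Math. Scand. \textbf{88} (2001), 193--228.

\bibitem[Eze80]{Eze80} C. L. Ezell, \emph{Branched extensions of curves in compact surfaces}, Trans. Amer. Math. Soc. \textbf{259} (1980), 533--546.

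\bibitem[FK21]{FK21} R. Furutani and Y. Koda, \emph{Stable maps and hyperbolic links}, arXiv:2103.00894.

\bibitem[Gro09]{Gro09} M. Gromov, \emph{Singularities, expanders and topology of maps. Part 1: Homology versus volume in the spaces of cycles}, Geom. Funct. Anal. \textbf{19} (2009), 743--841.

\bibitem[HT80]{HT80} A. Hatcher and W. Thurston, \emph{A presentation for the mapping class group of a closed orientable surface}, Topology \textbf{19} (1980), 221--237.

\bibitem[IcK24]{IcK24} K. Ichihara and G. Kato, \emph{Two-bridge links and stable maps into the plane}, arXiv:2405.14296.

\bibitem[IK17]{IK17} M. Ishikawa and Y. Koda, \emph{Stable maps and branched shadows of 3-manifolds}, Math. Ann. \textbf{367} (2017), 1819--1863. Statement numbers refer to arXiv:1403.0596 (March 2014).

\bibitem[Kat26]{Kat26} G. Kato, \emph{On a construction of stable maps from 3-manifolds into surfaces}, Kobe J. Math. \textbf{43} (2026), 41--55.

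\bibitem[KLP84]{KLP84} L. Kushner, H. Levine and P. Porto, \emph{Mapping three-manifolds into the plane. I}, Bol. Soc. Mat. Mexicana (2) \textbf{29} (1984), 11--33.

\bibitem[Lev65]{Lev65} H. Levine, \emph{Elimination of cusps}, Topology \textbf{3} (1965), suppl.~2, 263--296.

\bibitem[Lev85]{Lev85} H. Levine, \emph{Classifying immersions into $\R^4$ over stable maps of 3-manifolds into $\R^2$}, Lecture Notes in Math. 1157, Springer, 1985.

\bibitem[MV70]{MV70} M. L. Marx and R. F. Verhey, \emph{Interior and polynomial extensions of immersed circles}, Proc. Amer. Math. Soc. \textbf{24} (1970), 41--49.

\bibitem[Sae96]{Sae96} O. Saeki, \emph{Simple stable maps of 3-manifolds into surfaces}, Topology \textbf{35} (1996), 671--698.

\bibitem[Sae04]{Sae04} O. Saeki, \emph{Topology of singular fibers of differentiable maps}, Lecture Notes in Math. 1854, Springer, 2004.

\bibitem[Tur94]{Tur94} V. G. Turaev, \emph{Quantum invariants of knots and 3-manifolds}, de Gruyter Stud. Math. 18, de Gruyter, 1994.

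\end{thebibliography}

\end{document}
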